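\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\title[Hodge diamonds and elliptic homotopy type]{Hodge diamonds of compact K\"ahler manifolds and orbifolds with elliptic homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Hodge diamonds of four-dimensional compact K\"ahler orbifolds with elliptic homotopy type. There are exactly seven. The exceptional diamond of Su and Yang is realized by a projective orbifold, so rationally elliptic projective varieties need not be of Hodge--Tate type. A smooth realization, if there is one, is projective and minimal of numerical dimension at least $3$. In every dimension we prove a product formula for the Hodge polynomial, and we list the possible diamonds in dimension $5$.
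\end{abstract}

\maketitle

\section{Introduction}

A simply connected space $X$ with finite dimensional rational cohomology is \emph{rationally elliptic}, or has \emph{elliptic homotopy type}, if
$$\sum_{k\ge2}\dim\pi_k(X)\otimes\QQ<\infty .$$
We say \emph{elliptic} for short. The familiar elliptic K\"ahler manifolds, such as flag manifolds and towers of projective bundles, are all of \emph{Hodge--Tate type}: $h^{p,q}=0$ for $p\ne q$. It is natural to ask whether this is forced. According to a conjecture of Libgober, recorded by Yokura \cite[\S1]{Yo}, every elliptic quasi-projective variety should be of Hodge--Tate type.

Amor\'os and Biswas \cite{AB} proved that elliptic compact K\"ahler manifolds of dimension at most $3$ are of Hodge--Tate type. In dimension $4$, Su and Yang \cite[Theorem 1.1]{SY} showed that at most seven Hodge diamonds can occur. To write them down, put
$$h_X(u,v)=\sum h^{p,q}(X)u^pv^q,\qquad t=uv,\qquad [m]=1+t+\dots+t^{m-1}.$$
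The seven candidates are
$$
\begin{array}{c|c|cccc}
 & h_X & h^{1,1}&h^{2,2}&h^{2,0}&h^{3,1}\\ \hline
\text{(a)}&[5]&1&1&0&0\\
\text{(b)}&(1+t^2)[3]&1&2&0&0\\
\text{(c)}&[4][2]&2&2&0&0\\
\text{(d)}&[3]^2&2&3&0&0\\
\text{(e)}&[3][2]^2&3&4&0&0\\
\text{(f)}&[2]^4&4&6&0&0\\
\text{(g)}&(1+u^2)(1+v^2)[2]^2&2&2&1&2
\end{array}
$$
They realized (a)--(f) and left open whether (g) occurs. They gave no criterion for ellipticity in the cases (e)--(g).

In this paper we complete this classification in the class of compact K\"ahler orbifolds, that is, we allow quotient singularities (Theorem \ref{thm:four}). Homotopy and cohomology groups always refer to the underlying topological space. We then restrict the possible smooth realizations of (g) (Theorem \ref{thm:smooth}) and pass to higher dimensions (Theorems \ref{thm:general} and \ref{thm:five}).

\begin{Theorem}\label{thm:four}
Let $X$ be a simply connected compact K\"ahler orbifold of complex dimension $4$, and let $H=H^*(X;\CC)$.
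\begin{enumerate}
\item $X$ is elliptic if and only if one of the following holds:
\begin{itemize}
\item its Hodge diamond is (a), (b) or (c);
\item its Hodge diamond is one of (d)--(g), the cup product $S^2H^2\to H^4$ is onto, and a basis of its kernel is a regular sequence in the polynomial ring $S^*H^2$.
\end{itemize}
\item If $X$ is elliptic, then it is projective with Picard number $h^{1,1}(X)$.
\end{enumerate}
Each of the seven diamonds, including (g), is realized by an elliptic projective orbifold.
\end{Theorem}

The diamond (g) is realized by $Y\times\PP^1$, where $Y$ is the following threefold.

\begin{Theorem}\label{thm:example}
Let $C$ be the genus two curve $w^2=z^6-1$. There is a group $G$ of $72$ automorphisms of $C^3$ such that $Y=C^3/G$ is simply connected and elliptic, and
$$h_Y=(1+u^2)(1+v^2)[2].$$
\end{Theorem}

\begin{Corollary}\label{cor:tate}
Elliptic projective orbifolds of dimension $n$ that are not of Hodge--Tate type exist if and only if $n\ge3$. In particular, without a smoothness hypothesis Libgober's conjecture fails, even for projective varieties with pure Hodge structures.
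\end{Corollary}

\begin{remark}
The diamond of $Y$ is the one that is excluded for smooth threefolds in \cite[Proposition 4.3]{AB}. Quotients of products of curves are a standard source of examples. Our construction is close in spirit to the threefold of Ein and Lazarsfeld \cite{EL}, and to Schreieder's use of hyperelliptic curves and permutations to prescribe Hodge numbers \cite{Sc}.
\end{remark}

\begin{remark}
The condition on the cup product cannot be dropped, even for manifolds. The blow-up of a smooth four-dimensional quadric at a point has diamond (d), but $H^2\cdot H^2$ has dimension $2$, so it is not elliptic. This corrects the assertion in \cite[Theorem 1.1]{SY} that (d) alone implies ellipticity. (The proof there invokes \cite[Lemma 4.3]{SY}, which assumes ellipticity.) The blow-up of $\PP^2\times\PP^2$ at a point has diamond (e), and the blow-up of $\PP^4$ along two disjoint lines and a further point has diamond (f). In both, the exceptional class over the point is a common factor of two independent quadratic relations, so neither is elliptic.
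\end{remark}

For manifolds we prove the following.

\begin{Theorem}\label{thm:smooth}
Let $X$ be an elliptic compact K\"ahler manifold of dimension $4$ with Hodge diamond (g). Then $X$ is projective, $K_X$ is nef, and $c_1(X)^3\neq0$ in $H^6(X;\QQ)$. Thus the smooth elliptic K\"ahler fourfolds that are not minimal, or have $c_1^3=0$, have exactly the diamonds (a)--(f).
\end{Theorem}

\begin{remark}
We do not decide whether a smooth elliptic fourfold with diamond (g) exists. By Theorem \ref{thm:four}, it cannot be excluded by the hard Lefschetz theorem, the Hodge--Riemann relations and rational homotopy theory alone. Homogeneous inequalities between the Chern numbers of canonically polarized fourfolds do not exclude it either. Indeed, (g) gives $(\chi(\OO_X),c_4,c_1c_3)=(2,16,112)$, and the product of a three-dimensional compact ball quotient with a curve of genus at least $2$ has the same ratios.
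\end{remark}

\begin{remark}
It is stated in \cite[Theorem 1.4]{Ya} that (g) does not occur for smooth elliptic fourfolds in $\PP^8$. The argument rests on \cite[Lemma 4.1]{Ya}, according to which the Picard number would be $1$, whereas Theorem \ref{thm:four} gives $2$. This discrepancy does not prove nonexistence, because the proof of that lemma applies the Hodge index inequality to a class that is not primitive. We do not use the results of \cite{Ya}.
\end{remark}

We now turn to arbitrary dimension. By a \emph{CI polynomial} we mean the Hilbert series of a finite dimensional algebra $\CC[x_1,\dots,x_k]/(f_1,\dots,f_k)$, where $k\ge1$, the $x_i$ have positive integer weights, and the $f_i$ are homogeneous and decomposable.

\begin{Theorem}\label{thm:general}
Let $X$ be an elliptic compact K\"ahler orbifold of positive dimension, and let $H=H^*(X;\CC)$.
\begin{enumerate}
\item There is a factorization
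$$h_X(u,v)=P(uv)\,N(u,v)\,N(v,u).$$
Here $P$ is a CI polynomial with nonzero linear term. The polynomial $N$ is a possibly empty product of factors $1+u^pv^q$, with $p>q$ and $p+q\ge3$ odd, and of factors $Q(u^pv^q)$, with $p>q$, $p+q$ even and $Q$ a CI polynomial.
\item $H$ is a free module over $H^{*,0}\otimes H^{0,*}$.
\item Suppose that $X$ is smooth. Then a nonzero holomorphic form on $X$ has nonzero pull-back to a resolution of any prime divisor. Moreover, $p_g(Z)=0$ for every dominant meromorphic map $X\dashrightarrow Z$ to a compact K\"ahler manifold of positive dimension.
\end{enumerate}
\end{Theorem}

The case $Z=X$ of (3) is \cite[Theorem 1.3(1)]{SY}.

\begin{Theorem}\label{thm:five}
The Hodge polynomial of an elliptic compact K\"ahler orbifold of dimension $5$ is one of the following:
\begin{enumerate}
\item $\prod_i[m_i+1]$ for a partition $5=\sum m_i$, or $(1+t^2)[4]$;
\item $(1+u^2)(1+v^2)[3][2]$ or $(1+u^2)(1+v^2)[2]^3$;
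\item $(1+u^3)(1+v^3)[3]$, $(1+u^2v)(1+uv^2)[3]$, or
$$(1+u^2+u^4)(1+v^2+v^4)[2].$$
\end{enumerate}
Those in (1) are realized by elliptic projective manifolds, and those in (2) by elliptic projective orbifolds.
\end{Theorem}

We do not know whether the three polynomials in (3) occur. They all have $h^{1,1}=1$, so the list is exact for $h^{1,1}\ge2$. In particular, the odd Betti numbers of an elliptic K\"ahler fivefold vanish if $b_2\ge2$.

The general results come from sorting the generators and relations of the cohomology algebra by the slope of their Hodge bidegree. This is done in \S\ref{sec:exp}, after the quoted results have been collected in \S\ref{sec:pre}. The classification and the example are in \S\ref{sec:hodge}, and Theorem \ref{thm:smooth} is proved in \S\ref{sec:smooth}.

\section{Preliminaries}\label{sec:pre}

\subsection{K\"ahler orbifolds}
The cohomology of a compact K\"ahler orbifold satisfies Poincar\'e duality, the Hodge decomposition, the hard Lefschetz theorem and the Hodge--Riemann relations; see \cite{Ba1,WZ,BBFMT}. Such an orbifold is formal \cite[Theorem 5.5]{BBFMT}, and it is projective if it has a rational K\"ahler class \cite{Ba2}. Throughout, $H=H^*(X;\CC)$, $n=\dim_{\CC}X$, and $\omega$ is a K\"ahler class.

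We use two consequences of hard Lefschetz for $n\ge3$. The algebra $H$ is generated in degrees $\le n$, and $1\le h^{1,1}\le h^{2,2}$. We also use that $y\bar y\ne0$ for $0\ne y\in H^{2,0}$, because $\int y\bar y\,\omega^{n-2}>0$.

\subsection{Formal elliptic spaces}
We write $\wedge V$ for the free graded commutative algebra on $V$.

\begin{Theorem}[F\'elix--Halperin {\cite[Theorem II]{FeH}}]\label{thm:FH}
The rational cohomology algebra of a formal elliptic space has the form $\wedge V/(f_1,\dots,f_k)$, where $V$ is finite dimensional and $f_1,\dots,f_k$ is a regular sequence of homogeneous decomposable elements of even degree.
\end{Theorem}

Since the quotient is finite dimensional, $k=\dim V^{\ev}$. Conversely, suppose that the complex cohomology of a simply connected space is a finite dimensional complete intersection $\CC[x_1,\dots,x_k]/(f_1,\dots,f_k)$. Then the Koszul complex of the $f_i$ is a Sullivan model, so the space is elliptic \cite[\S32]{FHT}. This applies to every evenly graded Poincar\'e duality algebra with at most two generators, since Gorenstein ideals of codimension at most $2$ are complete intersections \cite[Corollary 21.20]{Ei}.

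\subsection{Exponents of complete intersections}
Consider an algebra defining a CI polynomial $P$. Let $a_1\ge\dots\ge a_k$ be the weights of the $x_i$, and $b_1\ge\dots\ge b_k$ those of the $f_i$. These are its \emph{exponents}, and
\begin{equation}\label{eq:exp}
P(t)=\prod_{i=1}^k\frac{1-t^{b_i}}{1-t^{a_i}},\qquad b_i\ge2a_i,\qquad \deg P=\sum(b_i-a_i)\ge\sum a_i .
\end{equation}
The inequality $b_i\ge 2a_i$ is due to Friedlander and Halperin \cite{FrH}. It holds because at least $i$ relations survive when $x_{i+1},\dots,x_k$ are set to zero, and each of these has weight at least $2a_i$.

\subsection{Projective manifolds}\label{sec:bir}
Let $X$ be a projective manifold. We need the following facts.

\begin{enumerate}
\item[(A)] If $K_X$ is not nef, there is an extremal contraction $f\colon X\to Z$. It satisfies $\rho(Z)=\rho(X)-1$ and $Rf_*\OO_X=\OO_Z$ \cite{KM}. If all fibers have dimension at most $1$, then $Z$ is smooth, and $f$ is a conic bundle or the blow-up of a smooth subvariety of codimension $2$ \cite{An,Wi}.
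\item[(B)] If $\dim X=2$ and $p_g(X)>0$, then $c_1^2\le3c_2$. If $\dim X=3$ and $K_X$ is nef, then $\chi(\OO_X)=c_1c_2/24\le0$ \cite{Mi}.
\item[(C)] If $\dim X=4$, $\chi(\OO_X)\neq0$, and $K_X$ is nef of numerical dimension $1$, then $K_X$ is semiample. This is \cite[Corollary 1.3]{LX}, which builds on \cite[Theorem 6.7]{LP}.
\item[(D)] If $\dim X=4$, then Riemann--Roch gives
$$\chi(\Omega^1_X)=4\chi(\OO_X)-\tfrac1{12}(2c_4+c_1c_3).$$
\end{enumerate}

\section{Exponents}\label{sec:exp}

In this section we refine the exponents by the Hodge bigrading and prove Theorem \ref{thm:general}. For an element $x$ of bidegree $(p,q)\ne(0,0)$, put $m(x)=u^pv^q$, and call $q/(p+q)\in[0,1]$ the \emph{slope} of $x$. We write $h_A$ for the Hilbert series of a bigraded algebra $A$.

\begin{Lemma}\label{lem:hilb}
Let $W$ be a bigraded vector space in positive degrees, with even basis elements $x_1,\dots,x_k$ and odd basis elements $z_1,\dots,z_l$. Let $g_1,\dots,g_r\in\wedge^+W$ be bihomogeneous of even degree, and suppose that $A=\wedge W/(g_1,\dots,g_r)$ is finite dimensional. Then $r\ge k$. If $r=k$, then
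$$h_A=\prod_{j=1}^l(1+m(z_j))\prod_{i=1}^k\frac{1-m(g_i)}{1-m(x_i)} .$$
\end{Lemma}

\begin{proof}
Let $\bar g_i$ be the image of $g_i$ in $\CC[x_1,\dots,x_k]$. The $\bar g_i$ generate an ideal of finite codimension. So $r\ge k$, and they form a regular sequence if $r=k$. Filter $\wedge W$ by the powers of the nilpotent ideal $(z_1,\dots,z_l)$. The graded pieces are free $\CC[x_1,\dots,x_k]$-modules on which $g_i$ acts as $\bar g_i$. Hence for $r=k$ the $g_i$ form a regular sequence on $\wedge W$, and the formula follows.
\end{proof}

Let $X$ be an elliptic compact K\"ahler orbifold. Choose a bigraded complement $V$ of $H^+\cdot H^+$ in $H^+$ that is stable under conjugation. Let $V_s$ be its part of slope $s$, and define
$$A_s=H/(V_r: r\ne s).$$

\begin{Proposition}\label{prop:slope}
We have $H=\wedge V/(f_1,\dots,f_k)$, where the $f_i$ are bihomogeneous, decomposable and of even degree. For every $s$, exactly $\dim V_s^{\ev}$ of the $f_i$ have slope $s$. Moreover, $h_X=\prod_sh_{A_s}$.
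\end{Proposition}

\begin{proof}
Let $\wedge V'\to H$ be the complexification of the presentation in Theorem \ref{thm:FH}. Lifting $V$ gives a map $\wedge V\to\wedge V'$ of graded algebras over $H$. It is bijective on indecomposables, so it is an isomorphism. Thus the kernel $I$ of $\wedge V\to H$ is minimally generated by $k=\dim V^{\ev}$ decomposable elements of even degree. Since $I$ is bigraded, we may take them bihomogeneous.

Every nonconstant monomial in $\wedge V_s$ has slope $s$. So a relation of any other slope maps to zero in $\wedge V_s$, and $A_s$ is the quotient of $\wedge V_s$ by the images of the relations of slope $s$. By Lemma \ref{lem:hilb} there are at least $\dim V_s^{\ev}$ such relations. Summing over $s$ gives $k$ on both sides, so equality holds for every $s$. The product formula follows by applying Lemma \ref{lem:hilb} to $H$ and to each $A_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
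(1) Put $P(uv)=h_{A_{1/2}}$ and $N=\prod_{s<1/2}h_{A_s}$. Conjugation exchanges $A_s$ and $A_{1-s}$, which gives the factorization. The space $V_{1/2}$ is even and contains $\omega$, so $P$ is a CI polynomial whose smallest exponent $a_k$ is $1$. The even bidegrees of a fixed slope are the multiples of one of them, say $(p,q)$. By Lemma \ref{lem:hilb}, $h_{A_s}$ is the product of the factors $1+m(z)$, for $z$ in a basis of $V_s^{\od}$, and of the Hilbert series of $A_s/(V_s^{\od})$. The latter is $1$ or a CI polynomial in $u^pv^q$. Finally, odd generators have degree at least $3$, as $H^1=0$.

(2) The ideal generated by the $V_r$ with $r>0$ is $\bigoplus_{q>0}H^{p,q}$. So $A_0\cong H^{*,0}$, and likewise $A_1\cong H^{0,*}$. Let $R=H^{*,0}\otimes H^{0,*}$ and
$$H'=H/R^+H=H/(V_0,V_1).$$
The relations of slope $0$ lie in $\wedge^+V_0$, and those of slope $1$ lie in $\wedge^+V_1$. Hence $H'$ is presented by the generators and relations of slopes $0<s<1$. Proposition \ref{prop:slope} and Lemma \ref{lem:hilb} give $h_{H'}=\prod_{0<s<1}h_{A_s}$, so $\dim H=\dim R\cdot\dim H'$. By Nakayama's lemma, homogeneous lifts of a basis of $H'$ generate $H$ over $R$. By the dimension count they form an $R$-basis.

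(3) Since $H^1=0$, we have $R^+H\cap H^{1,1}=0$. So any nonzero $\xi\in H^{1,1}$ is part of an $R$-basis of $H$. Therefore
\begin{equation}\label{eq:nonzero}
\sigma\xi\ne0\quad\text{for all }0\ne\sigma\in H^{p,0},\ 0\ne\xi\in H^{1,1}.
\end{equation}
If $j\colon\widetilde D\to X$ is a resolution of a prime divisor $D$, then $j_*j^*\sigma=\sigma[D]\ne0$. This proves the first assertion.

For the second, choose a smooth modification $\pi\colon\widetilde X\to X$ such that the induced map $g\colon\widetilde X\to Z$ is holomorphic. Let $\omega_Z$ be a K\"ahler class on $Z$. The class $\xi=\pi_*g^*\omega_Z$ is nonzero, because $\int\xi\,\omega^{n-1}>0$. If $\tau$ were a nonzero holomorphic form of top degree on $Z$, then $g^*\tau=\pi^*\sigma$ for a nonzero holomorphic form $\sigma$ on $X$. But then $\sigma\xi=\pi_*g^*(\tau\omega_Z)=0$, contrary to \eqref{eq:nonzero}.
\end{proof}

From now on $P$ and $N$ denote the polynomials constructed in this proof, and $a_i,b_i$ are the exponents of $A_{1/2}$.

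\begin{Lemma}\label{lem:P}
If $n=4$ or $5$, then $a_1\le2$, and $P$ is a product of polynomials $[m]$, or $(1+t^2)[3]$, or $(1+t^2)[4]$.
\end{Lemma}

\begin{proof}
The generators of $H$ have degree at most $5$, so $a_1\le2$. We also know that $a_k=1$ and $\sum a_i\le\deg P\le5$. If all $a_i$ equal $1$, then $P=\prod[b_i]$.

If exactly one $a_i$ equals $2$, then $k\ge2$, $b_1\ge4$ and $P=\prod[b_i]/[2]$. This is a product of polynomials $[m]$ if some $b_i=2$. Otherwise $\deg P\le5$ leaves $b=(4,3)$, $(4,4)$ and $(5,3)$. The first two give the stated exceptions, and the third does not give a polynomial.

If at least two of the $a_i$ equal $2$, then \eqref{eq:exp} forces $a=(2,2,1)$ and $b=(4,4,2)$. So $P=(1+t^2)[4]$.
\end{proof}

\section{Hodge diamonds}\label{sec:hodge}

We first list the possible diamonds, then construct $Y$, and finally prove Theorems \ref{thm:four} and \ref{thm:five}.

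\begin{Lemma}\label{lem:HR}
Let $X$ be a compact K\"ahler orbifold with $n\ge4$ and $h^{1,1}=1$. Then $y^2\ne0$ for every nonzero $y\in H^{2,0}$.
\end{Lemma}

\begin{proof}
There are no primitive $(1,1)$-classes, so $H^{2,2}$ is the sum of $\CC\omega^2$ and its primitive part. By the Hodge--Riemann relations, $\int\gamma^2\omega^{n-4}>0$ for every nonzero real $\gamma\in H^{2,2}$. Apply this to $\gamma=y\bar y$.
\end{proof}

\begin{Proposition}\label{prop:list}
Let $X$ be an elliptic compact K\"ahler orbifold. If $n\le2$, then $X$ is of Hodge--Tate type. If $n=4$, then $h_X$ is one of (a)--(g), and in case (g) we have $N=1+u^2$ and $P=[2]^2$. If $n=5$, then $h_X$ is listed in Theorem \ref{thm:five}.
\end{Proposition}

\begin{proof}
Let $d$ be the total degree of $N$. Then $n=d+\deg P$ and $\deg P\ge1$. By \eqref{eq:exp}, the CI polynomials of degree at most $2$ are $1+x$, $1+x^2$, $1+x+x^2$ and $(1+x)^2$. So for $0<d\le4$, Theorem \ref{thm:general}(1) leaves the following possibilities:
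$$
\begin{array}{c|l}
d&N\\ \hline
2&1+u^2\\
3&1+u^3,\quad 1+u^2v\\
4&1+u^4,\quad 1+u^3v,\quad 1+u^2+u^4,\quad (1+u^2)^2
\end{array}
$$
In particular $N=1$ if $n\le2$. Now let $n=4$ or $5$. If $N=1$, Lemma \ref{lem:P} gives (a)--(f) and the polynomials in Theorem \ref{thm:five}(1).

Suppose that $N=1+u^2$. Then $h^{2,0}=1$ and $h^{4,0}=0$, so $h^{1,1}\ge2$ by Lemma \ref{lem:HR}. Since $h^{1,1}$ is the linear coefficient of $P$, we get $P=[2]^2$ for $n=4$, and $P=[3][2]$ or $[2]^3$ for $n=5$.

Suppose that $N$ is one of the four binomials of degree $3$ or $4$. The diagonal part of $N(u,v)N(v,u)$ is then $1+t^d$, so $h^{1,1}$ and $h^{2,2}$ are the coefficients of $t$ and $t^2$ in $P$. Among $[2]$, $[2]^2$ and $[3]$, only $P=[3]$ satisfies $h^{1,1}\le h^{2,2}$. Hence $d=3$ and $n=5$.

In the remaining two cases $n=5$ and $P=[2]$, so $h^{1,1}=1$. If $N=(1+u^2)^2$, then $h^{2,0}=2$ and $h^{4,0}=1$. The quadratic form $y\mapsto y^2$ on $H^{2,0}$ then has a nontrivial zero, which contradicts Lemma \ref{lem:HR}. This leaves $N=1+u^2+u^4$.
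\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The forms $\alpha=dz/w$ and $\beta=z\,dz/w$ are a basis of $H^{1,0}(C)$. Let $\zeta=e^{2\pi i/3}$. The curve $C$ has the following three commuting automorphisms:
$$
\begin{array}{l|cc}
 &\text{pull-back of }\alpha&\text{pull-back of }\beta\\ \hline
\sigma(z,w)=(-z,w)&-\alpha&\beta\\
\tau(z,w)=(-z,-w)&\alpha&-\beta\\
\varphi(z,w)=(\zeta z,w)&\zeta\alpha&\zeta^2\beta
\end{array}
$$
Both $\sigma$ and $\varphi$ fix the two points over $z=0$, and $\tau$ fixes the two points over $z=\infty$. Let $G$ be generated by
$$g_1=(\sigma,\tau,1),\quad g_2=(1,\sigma,\tau),\quad g_3=(\tau,1,\sigma),\quad r=(\varphi,\varphi,\varphi),$$
and the cyclic permutation $c$ of the three factors. The $g_i$ generate $(\mathbb Z/2)^3$ and are permuted by $c$, and $r$ is central. So $|G|=72$. The quotient $Y=C^3/G$ is a projective orbifold, and $H^*(Y;\CC)=H^*(C^3;\CC)^G$ as bigraded algebras.

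\smallskip
\emph{The fundamental group.} Armstrong's theorem \cite{Ar} implies that, for a finite group $G$ acting on a connected manifold $M$, the map $\pi_1(M)\to\pi_1(M/G)$ is onto whenever $G$ is generated by elements with fixed points. All five of our generators have fixed points. So $\pi_1(C)^3\to\pi_1(Y)$ is onto.

Choose $p,q\in C$ with $\tau(p)=p$ and $\sigma(q)=q$. The curve $C\times\{p\}\times\{q\}$ is preserved by $g_1$ and $g_3$, which act on it as $\sigma$ and $\tau$. Its map to $Y$ therefore factors through $C/\langle\sigma,\tau\rangle$, which is $\PP^1$ with coordinate $z^2$. So the first factor of $\pi_1(C)^3$ maps trivially to $\pi_1(Y)$. By cyclic symmetry so do the other two. Hence $\pi_1(Y)=1$.

\smallskip
\emph{The cohomology.} Let $e\in H^2(C)$ be the class of a point. A subscript $i\in\mathbb Z/3$ denotes pull-back from the $i$-th factor. A basis of $H^*(C^3;\CC)$ consists of the monomials with one entry from $\{1,\alpha,\bar\alpha,\beta,\bar\beta,e\}$ in each factor. These are eigenvectors of $g_1,g_2,g_3$ and $r$.

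Say that an entry has type $\alpha$ if it is $\alpha$ or $\bar\alpha$, and define type $\beta$ in the same way. A monomial is fixed by $g_i$ precisely when
$$\text{entry $i$ has type $\alpha$}\iff\text{entry $i+1$ has type $\beta$}.$$
Consider a monomial fixed by all the $g_i$ that has an entry of degree one. For some $i$, its entries $i$ and $i+1$ have types $\alpha$ and $\beta$. Entry $i+2$ cannot have type $\alpha$, since entry $i$ would then have type $\beta$. It cannot have type $\beta$, since entry $i+1$ would then have type $\alpha$. So it is $1$ or $e$.

Next, $r$ fixes $\alpha_i\beta_{i+1}$ and its conjugate, and multiplies $\alpha_i\bar\beta_{i+1}$ and its conjugate by primitive cube roots of unity. Hence the invariants of $\langle g_1,g_2,g_3,r\rangle$ have as a basis the square-free monomials in the $e_i$, together with
$$\alpha_i\beta_{i+1},\qquad \alpha_i\beta_{i+1}e_{i+2}\qquad(i\in\mathbb Z/3)$$
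and their conjugates. The element $c$ permutes this basis. Put
$$\omega=e_1+e_2+e_3,\qquad y=\alpha_1\beta_2+\alpha_2\beta_3+\alpha_3\beta_1 .$$
Taking orbit sums, we find that $H^*(Y;\CC)$ has the basis
$$1,\quad \omega,\ y,\ \bar y,\quad \omega^2,\ \omega y,\ \omega\bar y,\quad \omega^3 .$$
This gives the stated Hodge polynomial.

Finally, $y^2=\bar y^2=0$ for reasons of type. Also $\omega^2=\lambda y\bar y$ for some $\lambda$, because $y\bar y\ne0$ and $h^{2,2}=1$. We obtain a surjection
$$\CC[\omega,y,\bar y]/(y^2,\ \bar y^2,\ \omega^2-\lambda y\bar y)\longrightarrow H^*(Y;\CC).$$
Both sides have dimension $8$, so it is an isomorphism. Thus the cohomology of $Y$ is a complete intersection, and $Y$ is elliptic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tate}]
For $n\ge3$ take $Y\times\PP^{n-3}$. For $n\le2$ apply Proposition \ref{prop:list}.
\end{proof}

\begin{Lemma}\label{lem:ring}
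Let $X$ be an elliptic compact K\"ahler orbifold of dimension $4$ with one of the diamonds (d)--(g). Then $H$ is generated by $H^2$. In case (g) there are a basis $x_1,x_2$ of $H^{1,1}$, a generator $y$ of $H^{2,0}$ and $\mu\in\CC$ such that, with $\theta=y\bar y$,
$$H=\CC[x_1,x_2,y,\bar y]/(y^2,\ \bar y^2,\ x_1^2-\theta,\ x_2^2-\mu\theta).$$
The square-free monomials in $x_1,x_2,y,\bar y$ then form a basis of $H$.
\end{Lemma}

\begin{proof}
If $a_1=2$, then by \eqref{eq:exp} the polynomial $P$ vanishes at a root of unity of order $b_1\ge4$. In the cases (d)--(g), all roots of $P$ have order $2$ or $3$. So every $a_i$ is $1$. Since $N$ is $1$ or $1+u^2$, it follows that $V=H^2$.

In case (g), Proposition \ref{prop:slope} shows that the relations are $y^2$, $\bar y^2$, and two relations $q_i-\lambda_i\theta$ with $q_i\in S^2H^{1,1}$. The binary quadrics $q_1,q_2$ are coprime, as $A_{1/2}$ is finite dimensional. They define a double cover $\PP^1\to\PP^1$. It has two ramification points, so the pencil is spanned by two squares $x_1^2,x_2^2$. In $H$ both squares are multiples of $\theta$. They are not both zero, since $\omega^3\ne0$, so we may normalize $x_1^2=\theta$. The sixteen square-free monomials span $H$, which has dimension $16$.
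\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
(1) Suppose that $X$ is elliptic. By Proposition \ref{prop:list} its diamond is one of (a)--(g). In the cases (d)--(g), Lemma \ref{lem:ring} shows that $H$ is the quotient of $S^*H^2$ by a homogeneous regular sequence. The quadratic members of this sequence are a basis of the kernel of $S^2H^2\to H^4$, and they form a regular sequence themselves.

Conversely, assume the stated conditions. The algebra $H$ is generated by $H^2$ and $H^4$, and $\omega H^2\subset H^4$ has dimension $\dim H^2$. So in the cases (a)--(d) it has at most two generators, and $X$ is elliptic. In the cases (f) and (g), the kernel of the cup product is spanned by a regular sequence of four quadrics in four variables. The quotient by these quadrics has dimension $16$ and maps onto $H$. It therefore equals $H$, and $X$ is elliptic.

In case (e), the kernel is spanned by coprime quadrics $q_1,q_2$ in three variables. Give the variables weight one. Then $B=S^*H^2/(q_1,q_2)$ has Hilbert function $1,3,4,4,\dots$, and it is the coordinate ring of a scheme $\Gamma\subset\PP^2$ of length $4$. Since $\dim H^6=3$, some nonzero $\gamma\in B_3$ maps to zero in $H$.

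Divide by powers of a linear form that vanishes nowhere on $\Gamma$. This identifies $B_j$ with $\OO=H^0(\OO_\Gamma)$ for $j\ge2$, and $B_1$ with a subspace of $\OO$. Integration over $X$ becomes a linear form $\phi$ on $B_4=\OO$, with $\phi(\gamma B_1)=0$. By Poincar\'e duality on $H^4=B_2$, the kernel of $\phi$ contains no nonzero ideal of $\OO$.

Suppose that $\gamma$ is not a unit of $\OO$. Then $\gamma\OO\cong\OO/\operatorname{Ann}(\gamma)$ is the ring of a subscheme $\Gamma'\subset\Gamma$ of length at most $3$. No line contains a length $3$ subscheme of $\Gamma$, for it would be a component of both conics. Hence $B_1$ maps onto the ring of $\Gamma'$, and $\gamma B_1=\gamma\OO$. This is a nonzero ideal in $\ker\phi$, a contradiction. So $\gamma$ has no zero on $\Gamma$, and $B/(\gamma)$ is a complete intersection of dimension $12=\dim H$. It equals $H$, and $X$ is elliptic.

(2) It suffices to show that $H^{1,1}$ is defined over $\QQ$. This is clear in the cases (a)--(f). In case (g), Lemma \ref{lem:ring} gives
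$$(z_1x_1+z_2x_2+z_3y+z_4\bar y)^4=4z_1z_2\,(z_1^2+\mu z_2^2+6z_3z_4)\,x_1x_2\theta .$$
This quartic form on $H^2$ is defined over $\QQ$, so $\operatorname{Aut}(\CC)$ permutes its irreducible factors up to scalars. The quadratic factor has rank at least $3$ and is irreducible. Therefore $\operatorname{Aut}(\CC)$ preserves this quadric, and it preserves the subspace $T=\{z_1=z_2=0\}$. It then preserves the orthogonal of $T$ with respect to the quadric, which is $\{z_3=z_4=0\}=H^{1,1}$.

As noted in \cite{SY}, the diamond (b) is realized by a quadric, and (a), (c)--(f) by products of projective spaces. By Theorem \ref{thm:example}, the diamond (g) is realized by $Y\times\PP^1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
The list was obtained in Proposition \ref{prop:list}. The partitions of $5$ are realized by products of projective spaces. A smooth hyperplane section of $\mathrm{Gr}(2,5)$ is an odd symplectic Grassmannian, and it has an algebraic cell decomposition \cite{Mih}. By the Lefschetz hyperplane theorem it is simply connected and its Hodge polynomial is $(1+t^2)[4]$. By hard Lefschetz its cohomology has two generators, so it is elliptic. The polynomials in (2) are realized by $Y\times\PP^2$ and $Y\times\PP^1\times\PP^1$.
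\end{proof}

\section{Smooth fourfolds}\label{sec:smooth}

We now combine the presentation in Lemma \ref{lem:ring} with the facts (A)--(D) of \S\ref{sec:bir}.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By Theorem \ref{thm:four}, $X$ is projective and $\rho(X)=2$. We use the notation of Lemma \ref{lem:ring}. The diamond gives $\chi(\OO_X)=2$, $\chi(\Omega^1_X)=-4$ and $c_4=16$. So (D) yields
\begin{equation}\label{eq:112}
c_1c_3=112 .
\end{equation}

Suppose that $K_X$ is not nef, and let $f\colon X\to Z$ be an extremal contraction. Then $\rho(Z)=1$. Let $L\in H^{1,1}$ be the pull-back of an ample class on $Z$; it is nonzero.

We claim that no fiber of $f$ contains a surface $S$. Since $H^2(X,\OO_X)=f^*H^2(Z,\OO_Z)$, the class $\bar y$ would pull back to zero on a resolution of $S$. Thus $\theta[S]=0$. The space $H^{2,2}$ has basis $\theta,x_1x_2$, with $\theta^2=0$ and $x_1x_2\theta\ne0$. So $[S]$ is a nonzero multiple of $\theta$, and $L[S]=0$ gives $L\theta=0$. This is impossible, because $x_1\theta$ and $x_2\theta$ are linearly independent.

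By (A), $Z$ is smooth and there are two cases. If $f$ is a conic bundle, then $Z$ is a threefold with $h^2(\OO_Z)=1$ and $\chi(\OO_Z)=2$. We argue as in \cite[Proposition 4.3]{AB}. By Kodaira vanishing $Z$ is not Fano. As $\rho(Z)=1$, the class $K_Z$ is nef, which contradicts (B).

If $f$ is the blow-up of a smooth surface $S\subset Z$, then
$$h^{p,q}(X)=h^{p,q}(Z)+h^{p-1,q-1}(S).$$
Since $h^{2,2}(X)=2$ and $h^{2,1}(X)=0$, we get $h^{1,1}(S)=1$ and $h^{1,0}(S)=0$. By Theorem \ref{thm:general}(3), $y$ is nonzero on the exceptional divisor, which is a $\PP^1$-bundle over $S$. So $p_g=p_g(S)\ge1$. Now $c_2(S)=3+2p_g$, and Noether's formula gives
$$c_1^2(S)=9+10p_g>3c_2(S).$$
This also contradicts (B). Hence $K_X$ is nef.

Next suppose that $c_1(X)^3=0$, and write $c_1(X)=z_1x_1+z_2x_2$. This class is nonzero by \eqref{eq:112}. We have
$$0=c_1(X)^3=z_1(z_1^2+3\mu z_2^2)\,x_1\theta+z_2(3z_1^2+\mu z_2^2)\,x_2\theta .$$
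If $z_1\ne0$, then $z_2\ne0$ and both brackets vanish, which gives $8z_1^2=0$. So $z_1=0$, and then $\mu=0$ and $c_1(X)^2=0$. Thus $K_X$ has numerical dimension $1$.

By (C), a multiple of $K_X$ defines a fibration of $X$ over a curve. Its general fiber $F$ is a smooth threefold with torsion canonical bundle, and $c_1(X)$ is a multiple of $[F]$. By Theorem \ref{thm:general}(3), $y|_F\ne0$. By Yau's theorem and the Bochner principle, $y|_F$ is parallel for a Ricci-flat K\"ahler metric. It is therefore a nowhere vanishing section of $\Omega^2_F\cong T_F\otimes K_F$, so the Chern number $c_3(F)$ is zero. The normal bundle of $F$ is trivial, so $c_3(X)[F]=c_3(F)=0$. Then $c_1c_3=0$, contrary to \eqref{eq:112}.

The last assertion of the theorem follows from Theorem \ref{thm:four}, since the manifolds realizing (a)--(f) are Fano.
\end{proof}

\end{document}
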